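\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spa}[1]{\mathrm{span}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
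\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complex symplectic almost Abelian Lie algebras]{Complex symplectic almost Abelian Lie algebras by shortening a Jordan block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of almost Abelian Lie algebras with a complex symplectic structure, due to Bazzoni, Freibert, Latorre and Tardini. The Lie algebra $\bR^{4n-1}\rtimes_f\bR$ has such a structure exactly when the Jordan form of $f$ arises from the real Jordan form of an element of $\mfsp(2n,\bC)$ by shortening one block with real eigenvalue. This recovers every case of the original list and shows that one family, which starts in dimension $12$, has to be added to it.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is complex symplectic if it carries a closed holomorphic $2$-form of maximal rank. Compact examples of K\"ahler type are hyperk\"ahler \cite{Beauville}. To find others it is natural to look at invariant structures on nilmanifolds and solvmanifolds, where the problem becomes one about Lie algebras, see \cite{BFLM,BFLT}. Among solvable Lie algebras the almost Abelian ones, $\mfg=\bR^{4n-1}\rtimes_f\bR$, are the most accessible, since a single endomorphism $f$ determines the bracket. For them one may ask:
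\begin{itemize}
\item Which $f$ make a given linear complex symplectic structure integrable?
\item Which Jordan forms do these $f$ have?
\end{itemize}

Bazzoni, Freibert, Latorre and Tardini addressed both questions in \cite[Theorems 3.10 and 4.5]{BFLT}; we follow the statements and the numbering of their arXiv text. They answer the first by combining the descriptions of complex and of symplectic structures (compare \cite{LR,LW}), and obtain a block matrix for $f$ with a corner $A\in\mfsp(2n-2,\bC)$. For the second they compute the isomorphisms between the resulting structures, put $A$ into symplectic canonical form, reduce $f$ to five normal forms, and count the Jordan blocks of each. Later Freibert \cite[Theorem 2]{Freibert} gave a conceptual answer to the first question, valid for torsion-free $H$-structures with $H$ any complex linear group: $f$ must be the restriction of an element of the Lie algebra of $H$ to an invariant real hyperplane. Jordan forms for complex structures and for symplectic structures, taken separately, were classified in \cite{ABDGH}.

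Our proof takes Freibert's point of view to the second question. We compare $f$ with its extension $F\in\mfsp(2n,\bC)$, which acts in one more dimension, and not with its corner $A$, which acts in three fewer. Passing from $F$ to $f$ shortens exactly one Jordan block, and this step does not involve the complex or the symplectic structure. Hence no isomorphisms, symplectic canonical forms or normal forms for $f$ are needed, and all cases are handled at once. We use only the Jordan normal form theorem. The ingredients are known in some form and are credited where they appear; the contribution of this note is their combination and the corrected list that results.

The paper is arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} contains the definitions.
\item In Section \ref{sec:extension} we prove the extension criterion directly (Proposition \ref{pro:extension}). The block matrix of \cite[Theorem 3.10]{BFLT} follows from it (Corollary \ref{co:matrix}), but is not needed for the classification.
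\item In Section \ref{sec:classification} we prove the classification, Theorem \ref{th:main}. It agrees with \cite[Theorem 4.5]{BFLT} except for one additional unimodular family. The ``only if'' part of that theorem is therefore false as stated, and it is the corrected statement that we prove. In \ref{subsec:example} we check a $12$-dimensional member of the additional family by hand.
\end{itemize}
We do not discuss when two structures on the same Lie algebra are equivalent.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a real vector space of dimension $4n$. An \emph{$\mathrm{Sp}(2n,\bC)$-structure} on $V$ is a pair $(J,\omega)$, where $J^2=-\id$ and $\omega$ is a non-degenerate $2$-form with $\omega(Jx,y)=\omega(x,Jy)$. If we let $i$ act as $J$, then
\[
\sigma(x,y)\coloneqq\omega(x,y)-i\,\omega(Jx,y)
\]
is a complex bilinear symplectic form. Conversely, any such form $\sigma$ gives an $\mathrm{Sp}(2n,\bC)$-structure with $\omega=\re\sigma$. We write
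\[
\mfsp(V,J,\omega)\coloneqq\{F\in\End(V)\mid FJ=JF,\ \ \omega(F\cdot,\cdot)+\omega(\cdot,F\cdot)=0\}\cong\mfsp(2n,\bC).
\]
Its elements are the complex linear maps that are skew with respect to $\sigma$.

\begin{definition}
An $\mathrm{Sp}(2n,\bC)$-structure $(J,\omega)$ on a real Lie algebra $\mfg$ is \emph{complex symplectic} if the tensors
\begin{align*}
N_J(x,y)&\coloneqq[x,y]+J[Jx,y]+J[x,Jy]-[Jx,Jy],\\
d\omega(x,y,z)&\coloneqq-\omega([x,y],z)-\omega([y,z],x)-\omega([z,x],y)
\end{align*}
both vanish.
\end{definition}

Throughout, $\mfg$ is a real Lie algebra of dimension $4n$ which is \emph{almost Abelian}: it has an Abelian ideal $\mfu$ of codimension one. We fix $\mfu$, which need not be unique, and $X\in\mfg\setminus\mfu$, and set $f\coloneqq\ad_X|_\mfu$. Thus $\mfg=\bR^{4n-1}\rtimes_f\bR$, and $\mfg$ is unimodular if and only if $\tr f=0$.

Suppose that $J\in\End(\mfg)$ satisfies $J^2=-\id$. Since $\dim\mfu$ is odd, $J\mfu\neq\mfu$, so $\mfg=\mfu+J\mfu$. Adding an element of $\mfu$ to $X$ does not change $f$, so we may and do assume that $JX\in\mfu$. With $\mfu_J\coloneqq\mfu\cap J\mfu$ we then have
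\begin{equation}\label{eq:splitting}
\mfu=\mfu_J\oplus\spa{JX},\qquad \mfg=\mfu_J\oplus\spa{JX,X}.
\end{equation}

\section{Complex symplectic structures as extensions of $f$}\label{sec:extension}

The next result is the case $H=\mathrm{Sp}(2n,\bC)$ of \cite[Theorem 2]{Freibert}, which is obtained there within a general theory of torsion-free connections. We give a direct proof, whose first half is the computation behind \cite[Lemma 6.1]{LR}.

\begin{proposition}\label{pro:extension}
An $\mathrm{Sp}(2n,\bC)$-structure $(J,\omega)$ on $\mfg$ is complex symplectic if and only if $f=F|_\mfu$ for some $F\in\mfsp(\mfg,J,\omega)$.
\end{proposition}

\begin{proof}
The tensor $N_J$ is skew, satisfies $N_J(Jx,y)=-JN_J(x,y)$, and vanishes on $\mfu_J\times\mfu_J$. By \eqref{eq:splitting}, it is therefore zero if and only if
\[
0=N_J(X,w)=fw+JfJw\qquad\text{for all }w\in\mfu_J,
\]
that is, $fJ=Jf$ on $\mfu_J$. This holds exactly when $f$ extends to some $F\in\End(\mfg)$ commuting with $J$; the extension is given by $FX\coloneqq-Jf(JX)$.

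Assume that $F$ exists and put $\beta(x,y)\coloneqq\omega(Fx,y)+\omega(x,Fy)$. For $x,y\in\mfu$ we have $d\omega(X,x,y)=-\beta(x,y)$, while $d\omega$ vanishes on triples from $\mfu$. Hence $d\omega=0$ if and only if $\beta$ vanishes on $\mfu\times\mfu$.

It remains to see that this forces $\beta=0$. The form $\beta$ is skew and satisfies $\beta(Jx,y)=\beta(x,Jy)$. Consequently $\beta(X,JX)=0$, and $\beta(X,w)=-\beta(JX,Jw)=0$ for $w\in\mfu_J$. By \eqref{eq:splitting}, $\beta=0$.
\end{proof}

To write this criterion in matrix form, let $Y\in\mfg$ be determined by $\omega(\mfu,Y)=0$ and $\omega(X,Y)=1$. As $JX\in\mfu$, we have $\sigma(X,Y)=1$. The $\sigma$-orthogonal complement $W$ of $X$ and $Y$ is thus a complex symplectic subspace, and
\begin{equation}\label{eq:fine}
\mfg=W\oplus\spa{Y,JY,JX,X},\qquad \mfu=W\oplus\spa{Y,JY,JX}.
\end{equation}
This is the splitting used in \cite[Theorem 3.10]{BFLT}, where $W$ is called $\mfu'_J$. We recover that theorem:

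\begin{corollary}\label{co:matrix}
The structure $(J,\omega)$ is complex symplectic if and only if, with respect to \eqref{eq:fine},
\[
f=\begin{pmatrix}
A&0&0&v\\
\omega(Jv,\cdot)&a&0&b\\
\omega(v,\cdot)&0&a&c\\
0&0&0&-a
\end{pmatrix}
\]
for some $A\in\mfsp(W,J,\omega)$, $v\in W$ and $a,b,c\in\bR$.
\end{corollary}

\begin{proof}
An element $F\in\mfsp(\mfg,J,\omega)$ preserves $\mfu$ if and only if it preserves $\mfu^{\perp_\omega}=\bR Y$. Let $F$ be any complex linear map with $FY=aY$, $a\in\bR$. Evaluating $\sigma(F\cdot,\cdot)+\sigma(\cdot,F\cdot)$ on the pairs $(X,Y)$, $(Z,Y)$, $(X,Z)$, $(Z,Z')$ with $Z,Z'\in W$, we find that $F$ is skew if and only if
\[
FX=-aX+tY+w,\qquad FZ=AZ-\sigma(w,Z)Y\quad(Z\in W)
\]
for some $t\in\bC$, $w\in W$ and $A\in\mfsp(W,J,\omega)$. Set $v\coloneqq Jw$ and $b+ic\coloneqq it$. Then $-\sigma(w,Z)=\omega(Jv,Z)+i\,\omega(v,Z)$, so $F|_\mfu$ is the matrix above. Now apply Proposition \ref{pro:extension}.
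\end{proof}

\section{Classification by Jordan forms}\label{sec:classification}

In view of Proposition \ref{pro:extension}, we need to know the real Jordan forms of the elements of $\mfsp(2n,\bC)$, and how a Jordan form changes under restriction to a hyperplane.

\begin{notation}
Let $\bN=\{1,2,\ldots\}$, and let $J_k(z)$ be the Jordan block of size $k\in\bN$ with eigenvalue $z\in\bC$. For an endomorphism $T$ of a real vector space, $N_T(k,z)$ is the number of blocks $J_k(z)$ in the Jordan form of the complexification of $T$. These numbers determine $T$ up to real similarity, and $N_T(k,\bar z)=N_T(k,z)$. To \emph{shorten} a block $J_m(a)$, $a\in\bR$, means to replace it by $J_{m-1}(a)$, or to delete it if $m=1$.
\end{notation}

\begin{definition}
We call $T$ \emph{balanced at $(k,z)$} if
\begin{itemize}
\item $N_T(k,z)=N_T(k,-z)$;
\item $N_T(k,z)$ is even, in case $z\in\bR\cup i\bR$;
\item $N_T(k,z)$ is divisible by $4$, in case $z=0$ and $k$ is odd.
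\end{itemize}
We call $T$ \emph{balanced} if this holds at every $(k,z)\in\bN\times\bC$.
\end{definition}

The first lemma is the real form of the classical description of Jordan forms in $\mfsp(2n,\bC)$, see \cite[Chapter 5]{CM} for the nilpotent case and \cite[Theorem 2.7]{MMRR} in general. We need no canonical form for the pair $(F,\sigma)$, so the proof is brief.

\begin{lemma}\label{le:balanced}
Let $F$ be an endomorphism of a real vector space $V$ of dimension $4n$. Then $F\in\mfsp(V,J,\omega)$ for some $\mathrm{Sp}(2n,\bC)$-structure $(J,\omega)$ if and only if $F$ is balanced.
\end{lemma}

\begin{proof}
If a complex linear map has $\nu(k,z)$ blocks $J_k(z)$, then the underlying real map has
\begin{equation}\label{eq:real}
\nu(k,z)+\nu(k,\bar z)
\end{equation}
such blocks, since its complexification is the sum of the given map and its conjugate.

Let $F\in\mfsp(V,J,\omega)$, with complex multiplicities $\nu$. We claim that
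\begin{equation}\label{eq:complex}
\nu(k,z)=\nu(k,-z)\ \text{ for all }(k,z),\qquad \nu(k,0)\text{ is even for odd }k.
\end{equation}
The first assertion holds because $\sigma$ identifies $F$ with $-F^T$. For even $j\geq0$ the form $\sigma(F^j\cdot,\cdot)$ is skew, so the complex rank $r_j$ of $F^j$ is even. Hence $\nu(k,0)=r_{k-1}-2r_k+r_{k+1}$ is even for odd $k$. Since $\bar z=\pm z$ on $\bR\cup i\bR$, it follows from \eqref{eq:real} and \eqref{eq:complex} that $F$ is balanced.

Conversely, let $F$ be balanced. Define $\nu(k,z)$ to be $N_F(k,z)$, $\frac12N_F(k,z)$ or $0$ according as $\im(z^2)$ is positive, zero or negative. These integers satisfy \eqref{eq:complex}, and \eqref{eq:real} equals $N_F(k,z)$. So $F$ is similar over $\bR$ to a complex matrix with multiplicities $\nu$. By \eqref{eq:complex}, this matrix may be taken to be a direct sum of pieces of two kinds, each skew for a complex symplectic form:
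\begin{itemize}
\item $J_k(z)\oplus(-J_k(z)^T)$ on $\bC^k\oplus(\bC^k)^*$, where $z=0$ is allowed, with the form $\sigma((x,\varphi),(y,\psi))=\varphi(y)-\psi(x)$;
\item $J_{2k}(0)$, acting by $e_1\mapsto e_2\mapsto\cdots\mapsto e_{2k}\mapsto0$, with the form $\sigma(e_p,e_q)=(-1)^p\delta_{p+q,\,2k+1}$.
\end{itemize}
Transporting the complex structure and the real part of the sum of these forms to $V$ gives $(J,\omega)$.
\end{proof}

The second lemma is standard linear algebra. In the almost Abelian setting, the dual statement on enlarging a matrix by one row and column appears in \cite[Section 3]{ABDGH}, and a similar change of Jordan basis is used in \cite{AABRW}.

\begin{lemma}\label{le:hyperplane}
Let $F$ be an endomorphism of a real vector space $V$. The Jordan forms of the restrictions of $F$ to invariant hyperplanes are exactly those obtained from the Jordan form of $F$ by shortening one block with real eigenvalue.
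\end{lemma}

\begin{proof}
For $a\in\bR$ put $T\coloneqq F-a\id$, and write $V=V_a\oplus V'$, where $T$ is nilpotent on $V_a$ and invertible on $V'$. Choose a Jordan basis of $V_a$, made of chains $v_j,Tv_j,\ldots,T^{m_j-1}v_j$ with $T^{m_j}v_j=0$. If we omit one generator $v_j$, the remaining vectors and $V'$ span an invariant hyperplane, and restricting to it shortens the block $J_{m_j}(a)$.

We show that every invariant hyperplane $\ker\xi$, $\xi\in V^*$, arises in this way. We have $\xi\circ F=a\xi$ for some $a\in\bR$. For this $a$, the form $\xi$ vanishes on the image of $T$, hence on $V'$ and on all basis vectors other than the $v_j$. Among the chains with $\xi(v_j)\neq0$ pick a shortest one, say the first, and set
\[
v_j'\coloneqq v_j-\frac{\xi(v_j)}{\xi(v_1)}\,v_1\qquad(j>1).
\]
By the choice of $v_1$ we have $T^{m_j}v_j'=0$. The chains generated by $v_1,v_2',v_3',\ldots$ still span $V_a$, so they form a Jordan basis, and $v_1$ is its only element outside $\ker\xi$.
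\end{proof}

We can now state and prove the classification.

\begin{theorem}\label{th:main}
Let $\mfg=\bR^{4n-1}\rtimes_f\bR$ and $a\coloneqq-\tr f$. The following are equivalent:
\begin{enumerate}[1.]
\item $\mfg$ admits a complex symplectic structure.
\item The Jordan form of $f$ is obtained from that of a balanced endomorphism of $\bR^{4n}$ by shortening one block with real eigenvalue.
\item There is $m\in\bN$ such that $f$ is balanced at every pair other than $(m,\pm a)$ and $(m-1,\pm a)$, and one of the following holds:
\begin{itemize}
\item[(a)] $\mfg$ is not unimodular, $N_f(m,-a)$ is even, $N_f(m,a)=N_f(m,-a)-1$, and either
\begin{itemize}
\item[(i)] $m=1$; or
\item[(ii)] $m\geq2$, $N_f(m-1,-a)$ is even and $N_f(m-1,a)=N_f(m-1,-a)+1$.
\end{itemize}
\item[(b)] $\mfg$ is unimodular, and either
\begin{itemize}
\item[(i)] $m=1$ and $N_f(1,0)\equiv3\pmod4$; or
\item[(ii)] $m$ is even, $N_f(m,0)$ is odd and $N_f(m-1,0)\equiv1\pmod4$; or
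\item[(iii)] $m\geq3$ is odd, $N_f(m,0)\equiv3\pmod4$ and $N_f(m-1,0)$ is odd.
\end{itemize}
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. By Proposition \ref{pro:extension}, $f$ is the restriction of some $F\in\mfsp(\mfg,J,\omega)$ to the invariant hyperplane $\mfu$. Lemmas \ref{le:balanced} and \ref{le:hyperplane} give 2.

Assume 2., and let $F$ be the balanced endomorphism. By Lemma \ref{le:hyperplane}, the restriction of $F$ to some invariant hyperplane is similar to $f$. We may thus identify $\bR^{4n}$ linearly with $\mfg$ in such a way that $F|_\mfu=f$. By Lemma \ref{le:balanced}, $F\in\mfsp(\mfg,J,\omega)$ for some $(J,\omega)$, and this structure is complex symplectic by Proposition \ref{pro:extension}. This gives 1.

Finally, 3. only spells out 2. A balanced $F$ is traceless, so the block shortened in 2. must have eigenvalue $-\tr f=a$. If its size is $m$, then
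\begin{equation}\label{eq:count}
N_F(m,a)=N_f(m,a)+1,\qquad N_F(m-1,a)=N_f(m-1,a)-1\quad(\text{if }m\geq2),
\end{equation}
and all other multiplicities of $F$ and $f$ agree. Inserting \eqref{eq:count} into the definition of balanced gives (a) if $a\neq0$ and (b) if $a=0$. Conversely, each case of 3. with $m\geq2$ has $N_f(m-1,a)\geq1$. So \eqref{eq:count} defines a real Jordan form $F$ of size $4n$, and the conditions in 3. say that it is balanced.
\end{proof}

\begin{remark}\label{rem:comparison}
Let us compare 3. with \cite[Theorem 4.5]{BFLT}. We read two misprints there in the evident way: the parity condition on $N_f(m,ib)$ is meant for $b\neq0$, and $N_f(-1,a_0)$ stands for $N_f(1,-a_0)$. The cases then correspond as follows:
\[
\begin{array}{l|l}
\text{Theorem \ref{th:main}}&\text{\cite[Theorem 4.5]{BFLT}}\\ \hline
\text{(a)(i)}&\text{(a)(i), with }a_0=-a\\
\text{(a)(ii)}&\text{(a)(ii), with }a_0=-a,\ m_0=m-1\\
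\text{(b)(i)}&\text{(b)(i)}\\
\text{(b)(ii)}&\text{(b)(ii), (b)(iii) and (b)(iv), with }2k_0=m\\
\text{(b)(iii)}&\text{none}
\end{array}
\]
Indeed, every case of the earlier list has $N_f(k,0)\equiv0$ or $1\pmod4$ for all odd $k\geq3$, which excludes our (b)(iii). That case requires $4n-1\geq3m+(m-1)\geq11$. So the two statements coincide in dimensions $4$ and $8$, and for non-unimodular Lie algebras of any dimension.
\end{remark}

\subsection{An explicit nilmanifold in the additional family}\label{subsec:example}

The smallest instance of (b)(iii) comes from $F\in\mfsp(6,\bC)$ with two nilpotent complex blocks of size $3$. Its real blocks have sizes $(3,3,3,3)$, so those of $f$ have sizes $(3,3,3,2)$. We verify this example without using the results above.

\begin{example}
Let $\mfg$ have a basis $e_1,\ldots,e_{12}$ whose dual basis has the non-zero differentials
\[
de^4=e^{1,2},\quad de^5=e^{1,3},\quad de^6=e^{1,4},\quad de^9=e^{1,7},\quad de^{10}=e^{1,8},\quad de^{11}=e^{1,9},\quad de^{12}=e^{1,10},
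\]
where $e^{p,q}\coloneqq e^p\wedge e^q$ and $d\alpha(x,y)=-\alpha([x,y])$. Then $\mfu=\spa{e_2,\ldots,e_{12}}$ is an Abelian ideal, and $f=-\ad_{e_1}|_\mfu$ is nilpotent with Jordan chains
\[
e_2\mapsto e_4\mapsto e_6,\qquad e_7\mapsto e_9\mapsto e_{11},\qquad e_8\mapsto e_{10}\mapsto e_{12},\qquad e_3\mapsto e_5.
\]
Define $J$ by declaring $\varphi^j\coloneqq e^{2j-1}+ie^{2j}$, $j=1,\ldots,6$, to be of type $(1,0)$. We have
\[
d\varphi^1=d\varphi^4=0,\qquad d\varphi^{j+1}=e^1\wedge\varphi^j\quad(j=1,2,4,5).
\]
No $(0,2)$-terms occur, so $J$ is integrable. The $(2,0)$-form $\sigma\coloneqq\varphi^{16}-\varphi^{25}+\varphi^{34}$, with $\varphi^{pq}\coloneqq\varphi^p\wedge\varphi^q$, is non-degenerate, and
\[
d\sigma=e^1\wedge\big(\varphi^{15}-(\varphi^{15}+\varphi^{24})+\varphi^{24}\big)=0.
\]
Thus $\mfg$ is complex symplectic, with $N_f(3,0)=3$ and $N_f(2,0)=1$.

The structure constants are rational, so the simply connected group of $\mfg$ has a lattice \cite{Malcev}. The quotient is a compact complex symplectic nilmanifold which is not a torus, and hence has no K\"ahler metric \cite{BG}. Adding Abelian factors $\bR^4$ gives examples of type (b)(iii) in every dimension $4n\geq12$.
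\end{example}

\begin{remark}
In the notation of Corollary \ref{co:matrix}, the vector $v$ of this example generates a complex Jordan chain of $A$ of length $2$ whose span is isotropic. The last step in the proof of \cite[Proposition 4.4]{BFLT} treats a chain of even length as spanning a symplectic subspace, and this is where the family is lost. Lemma \ref{le:hyperplane} makes no reference to the symplectic form, so the distinction does not arise in our proof.
\end{remark}

\end{document}
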